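# A fixed point proof of the global Newlander–Nirenberg theorem, with the sharp gain of half a derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a formally integrable almost complex structure of Hölder–Zygmund class $\Lambda^m$, $m>3/2$, on the closure of a bounded strictly pseudoconvex $C^2$ domain in $\mathbb C^n$. Shi proved by Nash–Moser iteration that, if the structure is close to the standard one, it has global holomorphic coordinates of class $\Lambda^{m+1/2-\varepsilon}$ for every $\varepsilon>0$. We give a short proof based on Schauder's fixed point theorem. It also removes the $\varepsilon$, and the exponent $m+1/2$ is optimal.

## 1. Introduction

Let $D\subset\mathbb C^n$, $n\ge2$, be a bounded strictly pseudoconvex domain with $C^2$ boundary. Write $\partial_j=\partial/\partial z_j$ and $\partial_{\bar j}=\partial/\partial\bar z_j$. A small matrix function $A=(A^\beta_\alpha)\in C^1(\overline D)$ defines an almost complex structure with $(0,1)$ vector fields
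$$X_\alpha=\partial_{\bar\alpha}+\sum_\beta A^\beta_\alpha\,\partial_\beta,\qquad \alpha=1,\dots,n .$$
It is *formally integrable* if the brackets $[X_\alpha,X_\gamma]$ lie in the span of $X_1,\dots,X_n$. The global Newlander–Nirenberg problem asks for an embedding $F:\overline D\to\mathbb C^n$ such that
$$dF(X_\alpha)\in\operatorname{span}\{\partial_{\bar1},\dots,\partial_{\bar n}\}\quad\text{on }\overline D,\qquad\alpha=1,\dots,n. \tag{1}$$
We write $|\cdot|_{s,D}$ for the norm of $\Lambda^s(\overline D)$.

**Previous results.** For smooth $bD$ and small smooth $A$, Hamilton [Ha] solved the problem by the Nash–Moser method. Greene and Krantz [GK] gave a simpler proof in that setting, using the $\bar\partial$-Neumann problem. For $C^2$ boundary, Gan and Gong [GG] obtained $F\in\Lambda^{m-1}$ from $A\in\Lambda^m$, $m>5$. The best result I know is the following.

> **Shi's theorem** [Sh, Theorem 1.1]. Let $0<\epsilon_0<\tilde\epsilon_0$ be small and $\frac32+\tilde\epsilon_0<m\le\infty$. Let $A\in\Lambda^m(\overline D)$ be formally integrable. There is $\delta_0=\delta_0(D,|A|_{3/2+\tilde\epsilon_0,D},\tilde\epsilon_0)>0$ such that, if $|A|_{1+\epsilon_0,D}<\delta_0$, then (1) holds for an embedding $F$ lying in $\Lambda^s(\overline D)$ for all $s<m+\frac12$.

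Gong and Shi [GS] obtained the same regularity on certain domains in complex manifolds, for $m>5/2$. The proofs in [GG, Sh, GS] are all Nash–Moser iterations. Whether the exponent $m+\frac12$ is attained is asked in both [Sh] and [GS].

**The new result.**

**Theorem 1.** *For every $r>3/2$ there is $\delta=\delta(D,r)>0$ with the following property. If $A\in\Lambda^r(\overline D)$ is formally integrable and $|A|_{r,D}\le\delta$, then there is a $C^2$ diffeomorphism $F$ of $\mathbb C^n$ such that:*

*(a) $F$ satisfies (1), and $F(D)$ is strictly pseudoconvex.*

*(b) $F\in\Lambda^{m+1/2}(\overline D)$ for every $m\ge r$ for which $A\in\Lambda^m(\overline D)$. In particular, $F\in C^\infty(\overline D)$ if $A\in C^\infty(\overline D)$.*

*The same $\delta$ works for all sufficiently small $C^2$ perturbations of $D$.*

To deduce Shi's theorem, take $r=\frac32+\frac12\tilde\epsilon_0$. By interpolation,
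$$|A|_{r,D}\le C\,\big(\sup_D|A|\big)^{\vartheta}\,|A|_{3/2+\tilde\epsilon_0,D}^{1-\vartheta},$$
where $C$ and $\vartheta\in(0,1)$ depend only on $D$ and $\tilde\epsilon_0$. So Shi's hypothesis implies ours for a suitable $\delta_0$, independent of $m$.

**The idea.** The equation for $F$ is $\bar\partial F+A\,\partial F=0$. The term $A\,\partial F$ costs one derivative, and solving $\bar\partial$ up to the boundary recovers only half of it. This loss is the reason for the Nash–Moser scheme. The inverse map $G=F^{-1}$ satisfies instead
$$\bar\partial G=\varphi,\qquad \varphi=(A\circ G)\,\bar\partial\overline G,$$
and $\bar\partial\varphi=\bar\partial(A\circ G)\wedge\bar\partial\overline G$ *contains no second derivatives of $G$*.

The standard solution operator for $\bar\partial$ is a sum of two terms. One gains a full derivative on $\varphi$. The other depends only on $\bar\partial\varphi$ and gains $3/2$ derivatives on it. Thus nothing is lost, and a fixed point theorem produces $G$ together with its unknown domain $G^{-1}(D)$.

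The proof needs no smoothing operators, no rapidly convergent iteration and no estimates for long compositions of maps. It uses no result of [Sh, GG, GS]. The one $\bar\partial$-estimate it needs is proved in §4 from textbook material.

**Credits.** In the interior problem, solving for the inverse map and then showing that the error satisfies a homogeneous equation is the strategy of [NN] and [NW]. The use of an auxiliary elliptic equation goes back to Malgrange [Ma]. The averaging in Step 2 below is the device behind Kakutani's fixed point theorem [Ka]. The operator in Lemma 2 is essentially Gong's version [Go] of the Lieb–Range operator [LR], and its kernel estimates are of classical type.

## 2. Preliminaries

For an integer $k\ge0$, let $\|\cdot\|_{k,\Omega}$ be the norm of $W^{k,\infty}(\Omega)$. We omit $\Omega$ from all norms when $\Omega=\mathbb C^n$. The space $\Lambda^s(\overline\Omega)$ consists of the restrictions of elements of $\Lambda^s=\Lambda^s(\mathbb C^n)$. We use three standard facts, valid for $s>0$; see [St, Ch. V] and [Tr].

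**(Z1) Real interpolation.** Let $0\le j<s<k$ with $j,k$ integers. Then $|u|_s$ is comparable to the least $\mu$ such that, for every $0<t\le1$, one can write
$$u=u'+u'',\qquad \|u'\|_j\le\mu t^{s-j},\qquad\|u''\|_k\le\mu t^{s-k}.$$

**(Z2) Calculus.** The space $\Lambda^s$ is an algebra, it is stable under left composition with smooth functions, and $|u|_{s+1}\approx|u|_s+|\nabla u|_s$. Let $G=\mathrm{id}+g$, where $g\in C^2\cap\Lambda^s$, $\|g\|_2\le1$ and $|Dg|\le\frac12$. Then $G$ is a diffeomorphism of $\mathbb C^n$, $G^{-1}-\mathrm{id}\in\Lambda^s$, and $|u\circ G|_s\le C(s,|g|_s)\,|u|_s$. (For $s<2$ use (Z1); for larger $s$ use the chain rule and induction.)

**(Z3) Schauder estimate.** $|u|_{s+2}\le C_s(\|u\|_0+|\Delta u|_s)$.

**Admissible domains.** Fix a defining function $\rho_0\in C^2(\mathbb C^n)$ of $D$ that is strictly plurisubharmonic near $bD$, positive off $\overline D$ and constant near infinity. Choose, in this order, a small neighbourhood $U$ of $\overline D$, a function $\chi\in C_c^\infty(U)$ equal to $1$ near $\overline D$, and a small $\eta>0$. These choices depend only on $\rho_0$.

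Call $\Omega=\{\rho<0\}$ *admissible* if $\rho\in C^2$ and $\|\rho-\rho_0\|_2\le\eta$. Admissible domains are strictly pseudoconvex, uniformly Lipschitz and contained in $\{\chi=1\}$. **All constants below are uniform over admissible domains.**

Let $\mathcal E_\Omega$ be Stein's linear extension operator [St, Ch. VI, §3], multiplied by $\chi$. Its bounds depend only on the Lipschitz character of $\Omega$, so
$$\|\mathcal E_\Omega u\|_k\le C_k\|u\|_{k,\Omega}\quad(k\ge0),\qquad|\mathcal E_\Omega u|_s\le C_s|u|_{s,\Omega}\quad(s>0). \tag{2}$$
The second bound follows from the first by (Z1).

**The linear estimate.** Let $N$ be the Newtonian fundamental solution of $\Delta=4\sum\partial_j\partial_{\bar j}$. The Bochner–Martinelli transform of a form $\varphi=\sum\varphi_j\,d\bar z_j$ supported in $U$ is $B\varphi=4\sum_j\partial_j(N*\varphi_j)$. Applying (Z3) to $N*\varphi_j$, we have
$$\Delta B\varphi=4\sum_j\partial_j\varphi_j,\qquad|B\varphi|_{s+1}\le C_s|\varphi|_s. \tag{3}$$

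**Lemma 2.** *For each admissible $\Omega$ there is a linear operator $S_\Omega$, from bounded $(0,2)$-forms on $\mathbb C^n$ to functions on $\mathbb C^n$, such that*
$$\|S_\Omega\psi\|_0\le C\|\psi\|_0,\qquad|S_\Omega\psi|_{s+3/2}\le C_s|\psi|_s\quad(s>0), \tag{4}$$
*and such that every $(0,1)$-form $\varphi\in C^1_c(U)$ satisfies*
$$\big\|\bar\partial(B\varphi+S_\Omega\bar\partial\varphi)-\varphi\big\|_{0,\Omega}\le C\|\bar\partial\varphi\|_{0,\Omega}. \tag{5}$$

The lemma is proved in §4. All operators act on $\mathbb C^n$-valued forms componentwise.

## 3. Proof of Theorem 1

Replace $A$ by $\mathcal E_DA$. Then $|A|_r\le C\delta$ and $\operatorname{supp}A\subset\operatorname{supp}\chi$. Moreover $A\in\Lambda^m$ whenever the original $A$ lies in $\Lambda^m(\overline D)$. Integrability is assumed only on $\overline D$.

Let
$$\mathcal K=\{g:\mathbb C^n\to\mathbb C^n:\ |g|_{r+1/2}\le\kappa\}.$$
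Since $r+\frac12>2$, the Arzelà–Ascoli theorem shows that $\mathcal K$ is a compact convex subset of the Fréchet space $C^2_{\rm loc}(\mathbb C^n,\mathbb C^n)$.

For $g\in\mathcal K$ write $G=\mathrm{id}+g$. Fix $\kappa>0$ so small that, for all $g\in\mathcal K$, (Z2) applies to $G$ and
$$G^{-1}(\operatorname{supp}\chi)\subset U,\qquad\|\rho_0\circ G-\rho_0\|_2\le\eta/2 .$$
The last condition can be met because $\nabla^2\rho_0$ is uniformly continuous. Define
$$\Omega_g=G^{-1}(D),\qquad\varphi_g^\beta=\sum_\alpha(A^\beta_\alpha\circ G)\,\bar\partial\overline{G^\alpha},\qquad e_g=\bar\partial g-\varphi_g .$$
Then $\Omega_g$ is admissible and $\varphi_g\in C_c^1(U)$. In matrix notation,
$$\varphi_g=(A\circ G)\,\bar\partial\overline G,\qquad\bar\partial\varphi_g=\bar\partial(A\circ G)\wedge\bar\partial\overline G. \tag{6}$$
Hence (Z2) gives
$$|\varphi_g|_{r-1/2}+|\bar\partial\varphi_g|_{r-1}\le C\delta\qquad(g\in\mathcal K). \tag{7}$$

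### Step 1. The equation and the integrability condition

The forms $\theta^\beta=dz_\beta-\sum_\alpha A^\beta_\alpha\,d\bar z_\alpha$ have common kernel $\operatorname{span}\{X_\alpha\}$, and $e_g^\beta$ is the $(0,1)$ part of $G^*\theta^\beta$. If $e_g=0$ on $\overline{\Omega_g}$, then $dG$ maps $\operatorname{span}\{\partial_{\bar j}\}$ into $\operatorname{span}\{X_\alpha\}$ there. It does so bijectively, by dimension. So *$F=G^{-1}$ satisfies (a) as soon as $e_g=0$ on $\Omega_g$*.

We have $[X_\gamma,X_\alpha]=\sum_\beta(X_\gamma A^\beta_\alpha-X_\alpha A^\beta_\gamma)\partial_\beta$. Formal integrability therefore means that $X_\gamma A^\beta_\alpha=X_\alpha A^\beta_\gamma$ on $\overline D$. Apply the identity
$$du=\sum_\gamma(\partial_\gamma u)\,\theta^\gamma+\sum_\gamma(X_\gamma u)\,d\bar z_\gamma$$
to $u=A^\beta_\alpha$. The terms $d\bar z_\gamma\wedge d\bar z_\alpha$ in $d\theta^\beta$ cancel, leaving
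$$d\theta^\beta=-\sum_{\alpha,\gamma}(\partial_\gamma A^\beta_\alpha)\,\theta^\gamma\wedge d\bar z_\alpha\quad\text{on }\overline D.$$
Pull this back by $G$ and take $(0,2)$ parts. Since $\bar\partial e_g=-\bar\partial\varphi_g$, we obtain
$$\bar\partial\varphi_g^\beta=\sum_{\alpha,\gamma}\big((\partial_\gamma A^\beta_\alpha)\circ G\big)\,e_g^\gamma\wedge\bar\partial\overline{G^\alpha}\quad\text{on }\Omega_g .$$
Consequently
$$\|\bar\partial\varphi_g\|_{0,\Omega_g}\le C\delta\,\|e_g\|_{0,\Omega_g}\qquad(g\in\mathcal K). \tag{8}$$

### Step 2. The fixed point

We would like a fixed point of $g\mapsto B\varphi_g+S_{\Omega_g}\bar\partial\varphi_g$. To avoid proving that $S_\Omega$ depends continuously on $\Omega$, we average over nearby domains.

Fix a metric for the topology of $\mathcal K$. For each integer $\nu\ge1$, cover $\mathcal K$ by finitely many open balls of radius $1/\nu$ with centres $h_i\in\mathcal K$. Take a continuous partition of unity $\{\lambda_i\}$ subordinate to this cover. We suppress the dependence of $h_i$ and $\lambda_i$ on $\nu$. Put
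$$\Psi_\nu(g)=B\varphi_g+\sum_i\lambda_i(g)\,S_{\Omega_{h_i}}\bar\partial\varphi_g .$$
By (3), (4) and (7), $|\Psi_\nu(g)|_{r+1/2}\le C\delta$, with $C$ independent of $\nu$. So $\Psi_\nu(\mathcal K)\subset\mathcal K$ if $\delta$ is small.

If $g_l\to g$ in $\mathcal K$, then $\varphi_{g_l}\to\varphi_g$ in the $C^1$ norm, and so $\Psi_\nu(g_l)\to\Psi_\nu(g)$ uniformly. On the compact set $\mathcal K$, uniform convergence implies convergence in $C^2_{\rm loc}$. Thus $\Psi_\nu$ is continuous.

By the Schauder–Tychonoff theorem, $\Psi_\nu$ has a fixed point $g_\nu\in\mathcal K$. Passing to a subsequence, we may assume that $g_\nu\to g$ in $\mathcal K$.

### Step 3. The error vanishes

Call an index $i$ *active* if $\lambda_i(g_\nu)>0$. The active centres $h_i$ tend to $g$ as $\nu\to\infty$. Fix $z\in\Omega_g$ and a neighbourhood $W$ of $\overline{\Omega_g}$. For large $\nu$ we have $z\in\Omega_{h_i}\subset W$ for every active $i$. The fixed point equation gives
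$$e_{g_\nu}=\sum_i\lambda_i(g_\nu)\Big[\bar\partial\big(B\varphi_{g_\nu}+S_{\Omega_{h_i}}\bar\partial\varphi_{g_\nu}\big)-\varphi_{g_\nu}\Big].$$
So (5) yields $|e_{g_\nu}(z)|\le C\|\bar\partial\varphi_{g_\nu}\|_{0,W}$. Let $\nu\to\infty$, shrink $W$ to $\overline{\Omega_g}$, and use (8):
$$\|e_g\|_{0,\Omega_g}\le C\|\bar\partial\varphi_g\|_{0,\Omega_g}\le C'\delta\,\|e_g\|_{0,\Omega_g}.$$
If $C'\delta<1$, then $e_g=0$ on $\Omega_g$. By Step 1, $F=(\mathrm{id}+g)^{-1}$ satisfies (a).

### Step 4. Regularity

Our last requirement on $\delta$ is that the matrix $A$ have operator norm at most $\frac12$ everywhere. Suppose that $A\in\Lambda^m$, where $r\le m<\infty$.

*Claim. If $r\le t\le m$ and $(g_\nu)$ is bounded in $\Lambda^t$, then it is bounded in $\Lambda^{t+1/2}$.*

Write $G_\nu=\mathrm{id}+g_\nu$, $a_\nu=A\circ G_\nu$ and $g_\nu=B\varphi_{g_\nu}+v_\nu$. By (Z2) and (6), $a_\nu$ is bounded in $\Lambda^t$ and $\bar\partial\varphi_{g_\nu}$ is bounded in $\Lambda^{t-1}$. By the fixed point equation and (4), $v_\nu$ is bounded in $\Lambda^{t+1/2}$.

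Apply $\Delta$ to $g_\nu=B\varphi_{g_\nu}+v_\nu$ and use (3). On all of $\mathbb C^n$ we get
$$\Delta g_\nu-a_\nu\overline{\Delta g_\nu}=f_\nu,\qquad\text{where }f_\nu=\Delta v_\nu+4\sum_j(\partial_ja_\nu)\,\partial_{\bar j}\overline{G_\nu}.$$
Here $f_\nu$ is bounded in $\Lambda^{t-3/2}$, and $t-\frac32>0$. Combining this equation with its complex conjugate gives
$$\Delta g_\nu=(I-a_\nu\overline{a_\nu})^{-1}\big(f_\nu+a_\nu\overline{f_\nu}\big).$$
So $\Delta g_\nu$ is bounded in $\Lambda^{t-3/2}$, and (Z3) proves the claim.

Start with $t=r$ and repeatedly replace $t$ by $\min(t+\frac12,m)$. After finitely many steps, $(g_\nu)$ is bounded in $\Lambda^{m+1/2}$. Hence $g\in\Lambda^{m+1/2}$, and $F-\mathrm{id}\in\Lambda^{m+1/2}$ by (Z2). Neither $\delta$ nor $F$ depends on $m$, so (b) follows.

Finally, let $D'=\{\rho'<0\}$ with $\|\rho'-\rho_0\|_2$ sufficiently small. Then $D'$ and all the domains $G^{-1}(D')$, $g\in\mathcal K$, are admissible, because
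$$\|\rho'\circ G-\rho_0\|_2\le C\|\rho'-\rho_0\|_2+\eta/2 .$$
So the proof applies to $D'$ with the same constants. ∎

## 4. Proof of Lemma 2

Throughout, $\Omega=\{\rho<0\}$ is admissible, $z\in\Omega$ and $\zeta\in U\setminus\Omega$. We write $a\cdot b=\sum a_jb_j$ and $\partial\rho=(\partial_1\rho,\dots,\partial_n\rho)$. Since $U$ and $\eta$ are small,
$$0\le\rho(\zeta)<1,\qquad|\nabla\rho(\zeta)|\ge1/C,\qquad\operatorname{dist}(\zeta,\Omega)\le\min(1,C\rho(\zeta)).$$

### The support function

We use the classical Henkin–Ramírez construction for the single domain $D$ [HL, §§2.4–2.5]. It provides a neighbourhood $V$ of $bD$, constants $c_0,c_1>0$, and a $C^1$ map $w_0:(D\cup V)\times V\to\mathbb C^n$, holomorphic in the first variable, such that $\Phi_0=w_0(z,\zeta)\cdot(\zeta-z)$ has these properties:

* For $|\zeta-z|\ge c_0$, we have $\Phi_0\ne0$.
* For $|\zeta-z|\le c_0$, we have $\Phi_0=ML$, where $M$ is a zero-free $C^1$ function and
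$$L=2\partial\rho_0(\zeta)\cdot(\zeta-z)+O(|\zeta-z|^2),\qquad\operatorname{Re}L\ge\rho_0(\zeta)-\rho_0(z)+c_1|\zeta-z|^2.$$

We take $U\Subset D\cup V$, and $\eta$ so small that $U\setminus\Omega$ stays in a fixed compact subset of $V$. Dividing $w_0$ by $M(\zeta,\zeta)$, we may assume that $1/M=1+O(|\zeta-z|)$.

Put $\sigma=\rho-\rho_0$, $w=w_0+2\partial\sigma(\zeta)$ and $\Phi=w\cdot(\zeta-z)$. For $|\zeta-z|\le c_0$,
$$\Phi/M=L+2\partial\sigma(\zeta)\cdot(\zeta-z)+O(\eta|\zeta-z|^2).$$
By Taylor's formula,
$$\operatorname{Re}(\Phi/M)\ge\rho(\zeta)-\rho(z)+(c_1-C\eta)|\zeta-z|^2,\qquad\Phi/M=2\partial\rho(z)\cdot(\zeta-z)+O(|\zeta-z|^2).$$
For $|\zeta-z|\ge c_0$ we have $|\Phi|\ge|\Phi_0|-C\eta$, and $|\Phi_0|$ is bounded below. So for small $\eta$, in both cases,
$$C|\Phi|\ge\rho(\zeta)+|\partial\rho(z)\cdot(\zeta-z)|+|\zeta-z|^2. \tag{9}$$

### The kernels

Let
$$\omega_0=\frac{(\bar\zeta-\bar z)\cdot d\zeta}{2\pi i\,|\zeta-z|^2},\qquad\omega_1=\frac{w\cdot d\zeta}{2\pi i\,\Phi}.$$
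With $\bar\partial$ acting in both variables, let $\mathsf B_q$, $\mathsf C_q$ and $\mathsf R_q$ be the parts of type $(0,q)$ in $z$ of, respectively,
$$\omega_0\wedge(\bar\partial\omega_0)^{n-1},\qquad\omega_1\wedge(\bar\partial\omega_1)^{n-1},\qquad\omega_0\wedge\omega_1\wedge\sum_{j+l=n-2}(\bar\partial\omega_0)^j\wedge(\bar\partial\omega_1)^l .$$
Koppelman's identity says that $\bar\partial_\zeta\mathsf R_0=\mathsf B_0-\mathsf C_0$. The Leray–Koppelman formula says that a $(0,1)$-form $\varphi\in C^1(\overline\Omega)$ satisfies, on $\Omega$,
$$\varphi=\bar\partial T_1\varphi+T_2\bar\partial\varphi,\qquad\text{where }T_q\phi=\int_\Omega\mathsf B_{q-1}\wedge\phi-\int_{b\Omega}\mathsf R_{q-1}\wedge\phi . \tag{10}$$
For both, see [CS, pp. 263, 273].

Each coefficient of $\mathsf R_q$ is a sum of terms
$$b(z,\zeta)\,(\bar\zeta_l-\bar z_l)\,\Phi^{-j}\,|\zeta-z|^{2j-2n},\qquad1\le j\le n-1,$$
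where $b$ is a polynomial in $w$ and $\bar\partial_\zeta w$. By Cauchy's estimates, the $z$-derivatives of $b$ and $\Phi$ of each order are uniformly bounded. Since $|\zeta-z|^2\lesssim|\Phi|\lesssim|\zeta-z|$, it follows that
$$|\nabla_z^k\mathsf R_q|\le C_k\,|\Phi|^{-1-k}\,|\zeta-z|^{3-2n}.$$

We claim that, for $0\le\tau<1$,
$$\int_{U\cap\{\rho=\tau\}}|\nabla_z^k\mathsf R_q|\,dS\le\begin{cases}C,&k=0,\\ C_k\,\tau^{1/2-k},&k\ge1.\end{cases} \tag{11}$$
Outside a ball of small fixed radius about $z$, the integrand is bounded. If this ball meets the level set, then $|\partial\rho(z)|\ge1/C$. In that case choose unitary coordinates $\zeta-z=(x+iy,\xi)\in\mathbb C\times\mathbb C^{n-1}$ in which $\partial\rho(z)\cdot(\zeta-z)=|\partial\rho(z)|(x+iy)$. Inside the ball, the level set is a graph of bounded slope over a subset of the $(y,\xi)$-space.

Now use (9) and polar coordinates in $\xi$, with $p=|\xi|$. The Jacobian $p^{2n-3}$ absorbs the factor $|\zeta-z|^{3-2n}$. So the integral over the ball is at most
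$$C_k\int_0^1\!\!\int_0^1\frac{dy\,dp}{(\tau+y+p^2)^{k+1}} .$$
For $k=0$ this is finite even at $\tau=0$. For $k\ge1$, the substitution $y=\tau y'$, $p=\sqrt\tau\,p'$ bounds it by $C_k\tau^{1/2-k}$. This proves (11).

For a bounded $(0,2)$-form $\gamma$, define a smooth function on $\Omega$ by
$$R\gamma=\int_{U\setminus\Omega}\mathsf R_0\wedge\gamma .$$
If $|\gamma|\le f(\rho)$ on $U\setminus\Omega$, then (11) and the coarea formula give
$$\|R\gamma\|_{k,\Omega}\le C_k\int_0^1f(\tau)\,\tau^{1/2-k}\,d\tau\qquad(k\ge1). \tag{12}$$
In particular $\|R\gamma\|_{1,\Omega}\le C\|\gamma\|_0$.

### The operator

Write $\mathcal E\psi=\mathcal E_\Omega(\psi|_\Omega)$ and define
$$S_\Omega\psi=\mathcal E_\Omega\,R(\psi-\mathcal E\psi).$$

*Proof of (4).* The first bound is immediate from (2) and (12). For the second, let $|\psi|_s\le1$, put $\gamma=\psi-\mathcal E\psi$, and fix an integer $k>s+\frac32$.

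Given $\zeta\in U\setminus\overline\Omega$, split $\psi=\psi'+\psi''$ by (Z1), with $j=0$ and $t=\operatorname{dist}(\zeta,\Omega)$. The form $\psi''-\mathcal E\psi''$ vanishes on $\Omega$. So Taylor's formula and (2) give
$$|\gamma(\zeta)|\le C\|\psi'\|_0+Ct^k\|\psi''\|_k\le Ct^s\le C\rho(\zeta)^s .$$

Now let $0<t\le1$ be arbitrary. Put $\gamma'=\gamma\,1_{\{\rho<t\}}$ and $\gamma''=\gamma-\gamma'$. By (12) and (2),
$$\|\mathcal E_\Omega R\gamma'\|_1\le Ct^{s+1/2},\qquad\|\mathcal E_\Omega R\gamma''\|_k\le Ct^{s+3/2-k}.$$
By (Z1) with $j=1$, we conclude that $|S_\Omega\psi|_{s+3/2}\le C_s$.

*Proof of (5).* Let $\varphi\in C_c^1(U)$ and $\psi=\bar\partial\varphi$. Stokes' theorem on $U\setminus\Omega$ and Koppelman's identity give
$$T_1\varphi=\int_U\mathsf B_0\wedge\varphi+R\psi-\int_{U\setminus\Omega}\mathsf C_0\wedge\varphi .$$
(As $w$ is only $C^1$, one first mollifies it in $\zeta$. The formula involves only first derivatives of $w$, so it passes to the limit.)

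The first integral is the Bochner–Martinelli transform $B\varphi$, and the last is holomorphic in $z$. Also $S_\Omega\psi=R\psi-R\mathcal E\psi$ on $\Omega$. Hence (10) becomes
$$\varphi-\bar\partial(B\varphi+S_\Omega\psi)=T_2\psi+\bar\partial R\mathcal E\psi\quad\text{on }\Omega .$$
Both terms on the right are bounded by $C\|\psi\|_{0,\Omega}$. For the first, use $|\mathsf B_1|\le C|\zeta-z|^{1-2n}$ and (11) with $k=\tau=0$. For the second, use (12) with $k=1$, and (2). ∎

## 5. The exponent is optimal

This section is not needed for Theorem 1. It adapts Stein's classical example for the $\bar\partial$-equation (see [HL]).

**Proposition 3.** *Let $D$ be the unit ball and $3/2<m<\infty$. There are formally integrable $A$, arbitrarily small in $\Lambda^m(\overline D)$, such that no embedding satisfying (1) lies in $\Lambda^s(\overline D)$ for any $s>m+\frac12$.*

*Proof.* Let $h(z_1)=(1-z_1)^{m+i}$, which lies in $\Lambda^m(\overline D)$. For small $\epsilon>0$, put $X_2=\partial_{\bar2}+\epsilon h\,\partial_2$, and $X_\alpha=\partial_{\bar\alpha}$ for $\alpha\ne2$. These vector fields commute.

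Suppose that an embedding $F\in\Lambda^s(\overline D)$ satisfies (1), with $s>m+\frac12$. We may assume $s\notin\mathbb Z$, so that $\Lambda^s=C^s$. By (1), $X_2F=0$. At $P=(1,0,\dots,0)$ this gives $\partial_{\bar2}F(P)=0$. Since $dF(P)$ is injective, some component $u$ of $F$ has $\partial_2u(P)\ne0$.

Fix a small $c>0$, and let $0<t<c/4$. For $x\in I_t=[1-c,1-t]$, let $p(x)$ and $q(x)$ be the means of $\partial_{\bar2}u$ and $\partial_2u$ over the disc
$$\{(x,z_2,0,\dots,0):|z_2|\le\sqrt t\}\subset D.$$
Then $p$, $q$ and $1/q$ are bounded uniformly in $t$, and $\epsilon h=-p/q$. By Green's formula,
$$p=\frac1{2\pi it}\oint_{|z_2|=\sqrt t}u\,dz_2,\qquad q=-\frac1{2\pi it}\oint_{|z_2|=\sqrt t}u\,d\bar z_2 .$$
So $p$ and $q$ have $C^s(I_t)$ norm $O(t^{-1/2})$. The standard tame estimate for a quotient gives
$$\epsilon\|h\|_{C^s(I_t)}\le C\big(\|p\|_{C^s(I_t)}+\|q\|_{C^s(I_t)}\big)=O(t^{-1/2}).$$
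On the other hand, comparing $h^{(\lfloor s\rfloor)}$ at $1-t$ and $1-2t$ shows that $\|h\|_{C^s(I_t)}\ge t^{m-s}/C$. Letting $t\to0$ gives $s\le m+\frac12$, a contradiction. ∎
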